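# THE ARGUMENT PRINCIPLE AND BOUNDARIES OF VARIETIES BEYOND RECTIFIABLE CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Jordan curve in $\mathbb C^2$ that bounds no analytic variety, although it satisfies the moment condition and every polynomial without zeros on it has nonnegative winding number along it. Its modulus of continuity is smaller than $t\log\cdots\log(1/t)$, for any number of logarithms. Thus the theorems of Alexander–Wermer and of Harvey–Lawson fail in every Hölder class of exponent less than one. We also prove that the Alexander–Wermer theorem does hold for some modulus of continuity that allows nonrectifiable curves.

## 1. Introduction and the main results

Let $\gamma$ be a closed curve in $\mathbb C^n$, that is, a continuous map from $\mathbb T=\mathbb R/\mathbb Z$ to $\mathbb C^n$. We use the same letter for its image, and call $\gamma$ a Jordan curve if it is injective. For a continuous function $f$ without zeros on $\gamma$, let $W(f,\gamma)$ be the winding number of $f\circ\gamma$ about $0$. We say that $\gamma$ *satisfies the argument principle* if $W(P,\gamma)\ge0$ for every polynomial $P$ without zeros on $\gamma$.

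A *variety attached to* $\gamma$ is a nonempty, bounded, closed analytic subset $V$ of $\mathbb C^n\setminus\gamma$ of pure dimension one. If $\gamma$ is Hölder continuous with exponent greater than $1/2$, then $\int_\gamma\alpha$ exists as a Stieltjes integral for all smooth 1-forms $\alpha$ [Y]. Such a curve *bounds* an attached variety $V$ if $V$ has finite area and $\int_Vd\alpha=\int_\gamma\alpha$ for all these forms. It *satisfies the moment condition* if $\int_\gamma\alpha=0$ for all holomorphic 1-forms on $\mathbb C^n$.

A curve that bounds a variety satisfies both conditions. We ask how much regularity is needed for the converse. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a number $\le1$.

**THEOREM 1.1.** *There are a constant $C$ and Jordan curves $\gamma$ in $\mathbb C^2$, uniformly as close as we wish to the circle $t\mapsto(e^{2\pi it},0)$, such that*
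$$|\gamma(s)-\gamma(t)|\le C^{\log^*(1/|s-t|)}\,|s-t|\qquad(s,t\in\mathbb T,\ s\ne t)\tag{1.1}$$
*and*

(a) *$\gamma$ satisfies the argument principle;*

(b) *$\gamma$ satisfies the moment condition;*

(c) *no variety is attached to $\gamma$.*

The factor in (1.1) grows more slowly than every iterated logarithm. Nevertheless, it cannot be replaced by an arbitrary function tending to infinity.

**THEOREM 1.2.** *For each $n\ge2$ there is a continuous increasing function $\lambda$, with $\lambda(t)/t\to\infty$ as $t\to0$ and $\lambda(t)=O(t^a)$ for all $a<1$, which has the following property. A Jordan curve in $\mathbb C^n$ with $|\gamma(s)-\gamma(t)|=O(\lambda(|s-t|))$ bounds a variety if and only if it satisfies the argument principle.*

Alexander and Wermer [AW] proved that a smooth 1-cycle satisfying the argument principle bounds a positive holomorphic chain. Harvey and Lawson [HL2] extended this to $C^1$ cycles with a singular set of length zero. The moment condition goes back to Wermer [W2] and Harvey and Lawson [HL1]. The rectifiable theory is due to Alexander [A], Lawrence [L] and Dinh [D]. All these results assume finite length.

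Globevnik showed that for graphs no regularity is needed. The graph of a continuous function on the unit circle satisfies the argument principle only if the function extends holomorphically to the disc [G1]. The same holds over a finite Riemann surface, even if one tests only with polynomials of degree one in the given function [G2].

Theorem 1.1 shows that the natural common generalization of these two groups of results is false. In the setting of [G2] it has the following consequence: there is no finite Riemann surface $M$ with a nonconstant continuous map $h:bM\to\mathbb T$ such that $\gamma\circ h$ extends holomorphically through $M$. Indeed, the image of the extension, with $\gamma$ removed, would be an attached variety.

Nonrectifiable curves have long been known to have unexpected polynomial hulls [W1], and these hulls may contain no analytic discs [I]. Those constructions do not address (a) or (b), each of which imposes a condition for every polynomial.

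We obtain $\gamma$ as a limit of polygons, correcting errors at smaller and smaller scales in the spirit of Nash [N]. As in [HL2], we express the argument principle through plurisubharmonic functions. The main device is a thin comb attached to each edge. It multiplies the length by a bounded factor and transfers the errors to an exponentially thinner neighbourhood of the new polygon.

## 2. Preliminaries

We normalize $d^c$ so that $d^c\log|z|=d\arg z/2\pi$. The letter $C$ denotes positive absolute constants. The closed $r$-neighbourhood of a set $S$ is $U_r(S)$, and $D_R=\{|z|<R,\ |w|<R\}$. Plurisubharmonic functions are assumed not to be identically $-\infty$. For such a function $u$ put
$$\mu_u=dd^cu\wedge dd^c(|z|^2+|w|^2).$$
Up to a constant, this measure dominates the coefficients of $dd^cu$.

Fix a smooth radial function $\chi\ge0$ of integral one, supported in the unit ball of $\mathbb C^2$. Let $u_r$ be the convolution of $u$ with $r^{-4}\chi(\cdot/r)$. Then
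$$|dd^cu_r(x)|\le Cr^{-4}\mu_u(U_r(x)).\tag{2.1}$$

In Sections 2–5, $k\ge10$ is an integer, and
$$K=k^2,\qquad\delta=e^{-k/2},\qquad Z=\{\omega\in\mathbb C:\omega^K=1\}.$$

**Proposition 2.1.** *Let $u$ be plurisubharmonic on $\mathbb C^2$. On $D_4$ we can write $u=h+v$, where $h$ is pluriharmonic, $v\le0$, and $\int_{D_4}|v|\le C\mu_u(D_5)$.*

**Proof.** This is standard. Put $M=\mu_u(D_5)$, and let $v_0\le0$ be the Newtonian potential whose Laplacian is $\Delta u|_{D_5}$. Its $L^1$ norm on $D_5$ is at most $CM$. The closed form $\Theta=dd^c(u-v_0)$ has harmonic coefficients on $D_5$. Testing them against radial bump functions shows that they are $O(M)$ on $D_{9/2}$, as are their derivatives of any fixed order. The Poincaré and Dolbeault lemmas, with their usual estimates, give a real $v_1$ with $dd^cv_1=\Theta$ and $|v_1|\le CM$ on $D_4$. Take $v=v_0+v_1-CM$. ∎

**Proposition 2.2.** *Let $\phi\le0$ be smooth and subharmonic on $\{|z|<3\}$, and let $|\zeta|\le1$. Then*

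(a) *$|\int_\sigma d^c\phi|\le C|\phi(\zeta)|$ for every segment $\sigma$ in the unit disc;*

(b) *the mean of $\phi$ over the $K$ circles $|z-\omega|=\delta$, $\omega\in Z$, is at least $-C|\phi(\zeta)|$.*

**Proof.** On $\{|z|<2\}$ write $\phi(z)=H(z)+\int\log|z-\xi|\,d\nu(\xi)$, where $\nu$ is the restriction of $dd^c\phi$ to this disc. The Riesz representation on $\{|z|<5/2\}$ and Harnack's inequality give
$$\|\nu\|+\sup_{|z|\le3/2}(|H|+|\nabla H|)\le C|\phi(\zeta)|.$$
The argument of $z-\xi$ changes by at most $\pi$ along a segment. This proves (a).

Let $\omega_0\in Z$ be nearest to $\xi$. Then $|\xi-\omega|\ge|\omega_0-\omega|/2$ for all $\omega\in Z$, and $\prod_{\omega\ne\omega_0}|\omega_0-\omega|=K$. So the mean of $\log|z-\xi|$ over the circles is
$$\frac1K\sum_{\omega\in Z}\log\max(|\xi-\omega|,\delta)\ge\frac1K\log(\delta K2^{-K})\ge-1.$$
This proves (b). ∎

We shall use the following consequence of Young's inequality [Y]. If $\gamma_j\to\gamma$ uniformly, with bounded Hölder norms of some exponent greater than $1/2$, then $\int_{\gamma_j}\alpha\to\int_\gamma\alpha$ for every 1-form $\alpha$ that is smooth near $\gamma$.

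**Proposition 2.3.** *Let $\gamma$ be a Jordan curve in $\mathbb C^n$, Hölder continuous with exponent $a>1/2$, and let $V$ be a variety attached to $\gamma$. Then $V$ has finite area, and there is an integer $q\ne0$ such that $\int_Vd\alpha=q\int_\gamma\alpha$ for all smooth 1-forms $\alpha$.*

**Proof.** Let $F$ be continuous on the compact set $V\cup\gamma$, without zeros on $\gamma$. In the normalization of $V$, take a smoothly bounded compact region containing the zeros of $F$ in its interior. Let $\deg F$ be the winding number of $F$ along its boundary. This integer is independent of the region and additive under products. It is unchanged by homotopies without zeros on $\gamma$, so by Tietze's theorem it depends only on $W(F,\gamma)$. Hence $\deg F=qW(F,\gamma)$ for a fixed integer $q$.

Now let $F=F_1+iF_2$ be smooth on $\mathbb C^n$. The plane curve $F\circ\gamma$ has zero area. Its inscribed polygons with parameter steps $2^{-j}$ and $2^{-j-1}$ differ by $2^j$ triangles, each of area $O(4^{-aj})$. Their winding number functions therefore converge in $L^1(\mathbb C)$. Passing to the limit in Green's formula gives
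$$\int_{\mathbb C}\deg(F-c)\,dA(c)=q\int_{\mathbb C}W(F-c,\gamma)\,dA(c)=q\int_\gamma F_1\,dF_2.$$

Take for $F$ the coordinate functions and add. The left sides sum to the area of $V$. So this area is finite, and $q\ne0$. For general $F$, the area formula now identifies the left side with $\int_VdF_1\wedge dF_2$. Every smooth 1-form is a linear combination of forms $F_1\,dF_2$. ∎

## 3. Combs

Let $\Sigma$ be the closed square with vertices $\pm30\pm30i$, and let $\Pi$ be the convex hull of $Z$. Consider the cycles
$$\mathcal C_1=b\Sigma\times\{0\}+\sum_{\omega\in Z}\{\omega\}\times b\Sigma,\qquad \mathcal C_2=\sum_{\omega\in Z}\{\omega\}\times b\Pi.$$
Each summand is the positively oriented boundary of a region in a complex line. So the integral of $d^cu$ over it is nonnegative when $u$ is smooth and plurisubharmonic. The variation of $z$ along these cycles is bounded independently of $k$.

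**Proposition 3.1.** (a) *If $u$ is smooth and plurisubharmonic on $\mathbb C^2$, then*
$$\mu_u(D_1)\le C\int_{\mathcal C_1}d^cu+C\delta\sup_{U_{2\delta}(\mathcal C_1)}|dd^cu|.$$

(b) *If $f$ is holomorphic near $\Sigma\times\Sigma$, then $\sup_{D_1}|f|$ is at most the supremum of $|f|$ on $U_\delta(\mathcal C_1)\cap(\Sigma\times\Sigma)$.*

**Proof.** Put
$$g=\log|w|+\frac1k\log|z^K-1|.$$
Then $g<1$ on $D_1$. If $|z|\ge29$, the second term is at least $k\log28\ge k+2$. Hence
$$(2-g)^+\le\log^+\frac{\delta^2}{|w|}\qquad(|z|\ge29).\tag{3.1}$$
If $|w|\ge29$, then $2-g\le k^{-1}\log(\delta^2/|z^K-1|)$. When $|z^K-1|\le\delta^2$, some $\omega\in Z$ satisfies $|z-\omega|\le|z^K-1|$. Hence
$$(2-g)^+\le\sum_{\omega\in Z}\log^+\frac{\delta^2}{|z-\omega|}\qquad(|w|\ge29).\tag{3.2}$$

Through each point of $D_1$ passes a level curve of the polynomial $w^k(z^K-1)$, and $g<1$ on this curve. By (3.1) and (3.2), it meets $b(\Sigma\times\Sigma)$ only within $U_\delta(\mathcal C_1)$. The maximum principle on the level curve proves (b).

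For (a), put $g_0=1+(|z|^2+|w|^2)/3600$ and $\psi=(g_0-g)^+$. The function $g+\psi=\max(g,g_0)$ is plurisubharmonic and equals $g_0$ on $D_1$. On $\Sigma\times\Sigma$ we have $\psi\le(2-g)^+$.

Choose a smooth function $\eta_0$ with values in $[0,1]$, supported in the interior of $\Sigma$, such that $|\nabla\eta_0|^2+|\nabla^2\eta_0|\le C\delta^{-2}$ and $\eta_0=1$ on $\Sigma\setminus U_\delta(b\Sigma)$. Let $\eta=\eta_0(z)\eta_0(w)$. Integration by parts gives
$$\frac{\mu_u(D_1)}{3600}\le\int\eta\,dd^c(g+\psi)\wedge dd^cu=\int\eta\,dd^cg\wedge dd^cu+\int\psi\,dd^c\eta\wedge dd^cu.$$
Since $dd^cg=[w=0]+k^{-1}\sum_\omega[z=\omega]$, Stokes' theorem bounds the first term on the right by $\int_{\mathcal C_1}d^cu$.

On the support of $dd^c\eta$, one of the variables is within $\delta$ of $b\Sigma$. By (3.1) and (3.2), the restriction of $\psi$ to this support vanishes outside $U_{2\delta}(\mathcal C_1)$ and has integral at most $CK\delta^4$. So the second term is at most $CK\delta^2\sup_{U_{2\delta}(\mathcal C_1)}|dd^cu|$. Finally, $K\delta\le C$. ∎

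The second comb controls the integral of $d^cv$ along a segment.

**Proposition 3.2.** *Let $v\le0$ be smooth and plurisubharmonic on $D_3$, with $\int_{D_3}|v|\le M$ and $|\nabla v|\le M/\delta$. Let $\sigma\subset\overline D_{1/2}$ be a segment in a line $w=w_0$. Then*
$$\Big|\int_\sigma d^cv\Big|\le CM+C\int_{\mathcal C_2}d^cv.$$

**Proof.** Let $\phi(z,s)$ be the mean of $v(z,\cdot)$ over the circle $|w-w_0|=s$. It is subharmonic in $z$ and increasing in $s$. In particular, $\phi(z,1/4)$ is at least the mean of $v(z,\cdot)$ over the enclosed disc. So $\phi(\zeta,1/4)\ge-CM$ for some $|\zeta|\le1$. Proposition 2.2(b) and the gradient bound give
$$\frac1K\sum_{\omega\in Z}\phi(\omega,1/4)\ge-CM.$$
By the gradient bound and Jensen's formula,
$$v(\omega,w_0)\ge\phi(\omega,\delta)-M\ge\phi(\omega,1/4)-M-\log\frac1\delta\int_{\{\omega\}\times b\Pi}d^cv.$$
Average over $\omega$ and use $\log(1/\delta)\le K$. We find an $\omega\in Z$ with $|v(\omega,w_0)|\le CM+\int_{\mathcal C_2}d^cv$. Now apply Proposition 2.2(a) to $v(\cdot,w_0)$ with $\zeta=\omega$. ∎

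## 4. The construction along one segment

Let $\mathcal C_1'$ be the image of $\mathcal C_1$ under dilation by $6$, and let $Q=6\Sigma\times6\Sigma$. Let $\kappa$ be an absolute positive integer, to be fixed in the next proof.

We join the components of $\mathcal C_1'$ and $\mathcal C_2$ by auxiliary edges. In the line $w=0$ take the segment $[0,180]$ and the regular polygons with vertex sets $Z$ and $6Z$. From each vertex of these polygons draw a segment, with $z$ constant, to the component lying over that vertex. Traverse each auxiliary edge once in each direction, and each component $\kappa$ times. An Euler circuit gives a closed polygon $G\subset Q$, beginning at $0$ and having at most $CK^2$ edges, such that
$$G=\kappa(\mathcal C_1'+\mathcal C_2)\ \text{ as a current},\qquad\int_G|dz|\le C,\qquad\int_G|dw|\le CK.$$
It passes through every point of $Z\times Z$.

Suppose that $0<\rho\le r\le\ell\le1/10$ and $\delta\le\rho^{10}$. Let $E=[y,y']$ be a segment in $\mathbb C^2$ of length at most $\ell$, and let $b\in\mathbb C^2$, $|b|\le r$. Choose a unitary basis $e,e'$, as a Borel function of $y'-y$, with $y'-y\in\mathbb Re$. Put
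$$A(z,w)=y+b+10\ell z\,e+10rw\,e',\qquad\Gamma=A(G).$$
We call $\Gamma$ the *loop of $E$ with data $(\ell,r,b)$*. The map $A$ does not increase distances, and
$$U_{3r}(E)\subset A(\overline D_{1/2}),\qquad\operatorname{diam}A(Q)\le C\ell,\qquad\operatorname{length}\Gamma\le C(\ell+Kr).\tag{4.1}$$
By Cauchy's theorem, $\int_\Gamma\alpha=0$ for every 1-form $\alpha$ holomorphic near $A(Q)$.

**Proposition 4.1.** *The integer $\kappa$ can be chosen so that, for all such data and every plurisubharmonic $u$ on $\mathbb C^2$,*
$$\int_Ed^cu_r+2\mu_u(U_{3r}(E))\le\int_{E+\Gamma}d^cu_\rho+C\rho\,\mu_u(U_{2\rho}(\Gamma)).$$

**Proof.** Put $\tilde u=u\circ A$ and $M=\mu_{\tilde u}(D_5)$. Since $A$ does not increase distances, (4.1) gives $\mu_u(U_{3r}(E))\le M$. The segment $\sigma=A^{-1}(E)$ lies in $\overline D_{1/2}$ and in a line $w=w_0$.

We have $u_r\circ A=\tilde u*\chi_1$ and $u_\rho\circ A=\tilde u*\chi_2$. Here $\chi_1,\chi_2$ are smooth probability densities, supported in $\overline D_{1/10}$ and invariant under rotations of each variable. Explicitly, $\chi_1=10^4(\ell/r)^2\chi(10\ell z/r,10w)$. A change of variables gives
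$$\int_{\mathbb C}\chi_1(z,w)\,dA(z)\le C\quad\text{for all }w,\qquad|\nabla\chi_2|\le C\rho^{-5}\le C/\delta.\tag{4.2}$$

Write $\tilde u=h+v$ as in Proposition 2.1. On $D_3$ we have $\tilde u*\chi_j=h+v*\chi_j$. By the first inequality in (4.2), the integral of $|v*\chi_1(z,w_0)|$ over $|z|<1$ is at most $CM$. Proposition 2.2(a) gives
$$\Big|\int_\sigma d^c(v*\chi_1)\Big|\le CM.$$
By the second inequality, Proposition 3.2 applies to $v*\chi_2$ with $CM$ in place of $M$. The contributions of $h$ along $\sigma$ cancel, and $\int_{\mathcal C_2}d^ch=0$. Therefore
$$\int_Ed^cu_r+2\mu_u(U_{3r}(E))-\int_Ed^cu_\rho\le CM+C\int_{A(\mathcal C_2)}d^cu_\rho.\tag{4.3}$$

Next, $M\le\mu_{\tilde u*\chi_2}(D_6)$. Apply Proposition 3.1(a), dilated by $6$, to $u_\rho\circ A$. Using (2.1) and $12\delta\le\rho$, we obtain
$$M\le C\int_{A(\mathcal C_1')}d^cu_\rho+C\delta\rho^{-4}\mu_u(U_{2\rho}(\Gamma)).$$
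Insert this into (4.3). The integrals over the two combs are nonnegative, and the constants in front of them do not depend on $\kappa$. Take $\kappa$ larger than these constants. ∎

Loops do not change the integrals of holomorphic forms. To adjust those integrals we use small rectangles.

**Proposition 4.2.** *Let $0<s\le K^{-4}$, and let $\nu$ be a complex measure on $\overline D_1$ with $\|\nu\|\le s^2$. There are complex numbers $c_p$, $p\in Z\times Z$, with $|c_p|\le2$, such that the oriented, possibly degenerate, rectangles*
$$R_p=\{p+(st,\,sc_pt'):0\le t,t'\le1\}$$
*satisfy, for all $F$ holomorphic on $D_6$,*
$$\Big|\int F\,d\nu+\sum_p\int_{R_p}F\,dz\wedge dw\Big|\le\delta^{20}\sup_{D_6}|F|.\tag{4.4}$$

**Proof.** For $p=(\omega,\omega')\in Z\times Z$ put
$$L_p(z,w)=K^{-2}\sum_{0\le j,l<K}(z/\omega)^j(w/\omega')^l.$$
These functions are the Lagrange basis, for the nodes $Z\times Z$, of the polynomials of degree less than $K$ in each variable. We have $|L_p|\le1$ on $\overline D_1$. On $\overline D_{1+1/K}$ the partial derivatives of $L_p$ are bounded by $e^2K$. So $|L_p-L_p(q)|\le23Ks$ on $R_q$ whenever $|c_q|\le2$.

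The left side of (4.4) vanishes for $F=L_p$ exactly when
$$c_p=-s^{-2}\int L_p\,d\nu-\sum_{q\in Z\times Z}c_q\int_0^1\!\!\int_0^1\big[L_p(q+(st,sc_qt'))-L_p(q)\big]\,dt\,dt'.$$
If all $|c_q|\le2$, the right side has modulus at most $1+46K^3s\le2$. By Brouwer's theorem this system has a solution.

In (4.4) we may now subtract from $F$ the terms of its Taylor series that have degree less than $K$ in each variable. On $\overline D_2$ the remainder is at most $5\cdot3^{-K}\sup_{D_6}|F|$. The measures involved have total mass at most $s^2(1+2K^2)\le1/5$, and $3^{-K}\le\delta^{20}$. ∎

## 5. The inductive step

From now on, a closed polygon with $N$ edges is parametrized affinely on each interval $[j/N,(j+1)/N]$. Let $\Omega=\{(z,w):z\ne0\}$. For a holomorphic 1-form $\alpha$ on $\Omega$ write $d\alpha=f_\alpha\,dz\wedge dw$. Fix a linear functional $\Lambda$ on the space of these forms.

Call a closed polygon $\gamma\subset\Omega$ *$r$-admissible* if its edges have length at most $\sqrt r$, if $U_{2r}(\gamma)\subset\Omega$, and if
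$$\int_\gamma d^cu_r+\mu_u(U_{2r}(\gamma))\ge0\tag{5.1}$$
for all plurisubharmonic $u$ on $\mathbb C^2$, and
$$\Big|\int_\gamma\alpha-\Lambda(\alpha)\Big|\le r^{100}\sup_{U_{2r}(\gamma)}|f_\alpha|\tag{5.2}$$
for all holomorphic 1-forms $\alpha$ on $\Omega$.

**Proposition 5.1.** *There are absolute constants $B\ge1$ and $r_*>0$ with the following property. Let $r\le r_*$ and $\rho=\exp(-r^{-1/10})$. Let $\gamma\subset\{|z|\ge1/2\}$ be an $r$-admissible polygon with $N\le1/r$ edges. Then there is a $\rho$-admissible polygon $\gamma^*$ with $N^*$ edges such that*
$$N^*\sqrt\rho\le BN\sqrt r,\qquad\sup_{\mathbb T}|\gamma^*-\gamma|\le B\sqrt r,\tag{5.3}$$
$$|\gamma^*(s)-\gamma^*(t)|\ge r^{300}\quad\text{whenever }|s-t|>2/N.\tag{5.4}$$

**Proof.** Take $k=\lceil20r^{-1/10}\rceil$. Then $\delta\le\rho^{10}$ and $K\le Cr^{-1/5}$. The inequalities below hold when $r_*$ is small enough; note that $\rho$ is then smaller than any fixed power of $r$.

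*Step 1: loops in general position.* Let $y_j$, $j\in\mathbb Z/N\mathbb Z$, be the vertices of $\gamma$. Choose $a_j$ and $b_j$ independently and uniformly from the balls about $0$ of radii $r^{100}$ and $r$, respectively. Let $\gamma'$ be the polygon with vertices $y_j'=y_j+a_j$ and edges $E_j=[y_j',y_{j+1}']$.

Let $\Gamma_j=A_j(G)$ be the loop of $E_j$ with data $(2\sqrt r,r,b_j)$. The $j$-th *piece* is the path that goes straight from $y_j'$ to $y_j'+b_j$, around $\Gamma_j$, straight back to $y_j'$, and then along $E_j$. Its *nodes* are the points of $A_j(Z\times Z)$. By (4.1), a piece has length at most $C\sqrt r$. It has at most $CK^2\le1/r$ edges.

Call two pieces *distant* if their indices are neither equal nor consecutive. We claim that, with positive probability,

(i) any two distant pieces are at least $r^{300}$ apart;

(ii) the nodes of each piece are at least $r^3$ away from every piece distant from it.

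For $0<d<1$, mark the points that divide each edge into $\lceil1/d\rceil$ equal parts. There are at most $Cr^{-2}d^{-1}$ marked points in all. With the other variables fixed, a marked point of $\Gamma_j$ is a translate of $b_j$. A marked point of the connecting segment is a translate of $a_j$. A marked point of $E_j$ is a translate of $ta_j$ or $ta_{j+1}$ for some $t\ge1/2$. So a marked point lies in a given ball of radius $3d$ with probability at most $C(d/r^{100})^4$. For a node the bound is $C(d/r)^4$.

Distant pieces are independent. Taking $d=r^{300}$, we see that (i) fails with probability at most
$$Cr^{-4}d^{-2}(d/r^{100})^4=Cr^{196}.$$
There are at most $r^{-2}$ nodes. Taking $d=r^3$, we see that (ii) fails with probability at most $Cr^{-4}d^{-1}(d/r)^4=Cr$. This proves the claim. Fix a choice satisfying (i) and (ii).

The linear homotopy from $\gamma$ to $\gamma'$ lies in $U_r(\gamma)$ and has area at most $r^{99}$. Also $U_{2r}(\gamma)\subset\bigcup_jU_{3r}(E_j)$. Stokes' theorem, together with (2.1), (5.1) and (5.2), gives
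$$\sum_j\Big(\int_{E_j}d^cu_r+2\mu_u(U_{3r}(E_j))\Big)\ge0,\tag{5.5}$$
$$\Big|\int_{\gamma'}\alpha-\Lambda(\alpha)\Big|\le r^{98}\sup_{U_{2r}(\gamma)}|f_\alpha|.\tag{5.6}$$

*Step 2: rectangles.* By (5.6) and the Hahn–Banach theorem, $\int_{\gamma'}\alpha-\Lambda(\alpha)$ is the integral of $f_\alpha$ against a fixed measure on $U_{2r}(\gamma)$ of mass at most $r^{98}$. Divide this measure among the sets $A_j(\overline D_{1/2})$, which cover its support.

Write $A_j^*d\alpha=F_j\,dz\wedge dw$. Then $F_j=(\det A_j)\,f_\alpha\circ A_j$, and $r^2\le|\det A_j|\le1$. We obtain measures $\nu_j$ on $\overline D_{1/2}$, independent of $\alpha$, such that
$$\int_{\gamma'}\alpha-\Lambda(\alpha)=\sum_j\int F_j\,d\nu_j,\qquad\|\nu_j\|\le r^{96}.$$
Apply Proposition 4.2 to each $\nu_j$, with $s=r^{48}$, and map the resulting rectangles by $A_j$. Let $\mathcal R$ be the family of all these images. Each has a node as a vertex, and its sides have length at most $2r^{48}$.

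By (4.1), the sets $A_j(Q)$ lie in $\Omega$. Proposition 3.1(b), dilated by $6$, gives $\sup_{D_6}|F_j|\le\sup_{U_\rho(\Gamma_j)}|f_\alpha|$. Hence
$$\Big|\int_{\gamma'}\alpha+\sum_{R\in\mathcal R}\int_{bR}\alpha-\Lambda(\alpha)\Big|\le N\rho^{200}\max_j\sup_{U_\rho(\Gamma_j)}|f_\alpha|.\tag{5.7}$$

Put $\tau=r^{10}$. For $R\in\mathcal R$, (2.1) gives $|\int_{bR}d^cu_\tau|\le Cr^{56}\mu_u(U_\tau(R))$. Summing over the four sides $E$ of $R$, we get
$$\sum_E\Big(\int_Ed^cu_\tau+2\mu_u(U_{3\tau}(E))\Big)\ge0.\tag{5.8}$$
Let $\Gamma_E$ be the loop of the side $E$ with data $(\tau,\tau,0)$, formed with the same $k$ and $\rho$. It begins at the initial point of $E$.

*Step 3: the new polygon.* At each node, insert into the piece, once, the boundary of the corresponding rectangle together with the loops of its four sides. Everything inserted lies within $Cr^{10}$ of that node. By (i) and (ii), distant enlarged pieces are still at least $r^{300}$ apart.

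An enlarged piece has length at most $C\sqrt r+CK^3r^{10}\le C\sqrt r$. It has at most $CK^4\le\sqrt{r/\rho}$ edges. We can therefore subdivide all the enlarged pieces into the same number of edges, at most $C\sqrt{r/\rho}$, each of length at most $\sqrt\rho$. Let $\gamma^*$ traverse the $j$-th enlarged piece on $[j/N,(j+1)/N]$. Then (5.3) and (5.4) hold.

As a current, $\gamma^*$ is the sum of the edges $E_j$, the sides of the rectangles, and the loops of all these segments. There are at most $N(1+4K^2)\le r^{-2}$ such segments. Apply Proposition 4.1 to each of them and add. By (5.5) and (5.8),
$$0\le\int_{\gamma^*}d^cu_\rho+C\rho r^{-2}\mu_u(U_{2\rho}(\gamma^*)).$$
This implies (5.1) for $\gamma^*$ and $\rho$. The loops contribute nothing to $\int_{\gamma^*}\alpha$, so (5.7) implies (5.2) for $\gamma^*$ and $\rho$. ∎

## 6. Completion of the proof of Theorem 1.1

Let $r_0$ be small, and put $r_{m+1}=\exp(-r_m^{-1/10})$. Let $\gamma_0$ be the regular polygon with $N_0=\lceil2\pi/\sqrt{r_0}\rceil$ vertices $(e^{2\pi ij/N_0},0)$. Fix an irrational $\theta\in(0,1)$, put $c=r_0^{100}/7$, and define
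$$\Lambda(\alpha)=(1-\theta)\int_{\gamma_0}\alpha+\theta\int_{\gamma_0+(0,c)}\alpha.\tag{6.1}$$
The polygon $\gamma_0$ satisfies (5.1), because it bounds a region in a complex line. It satisfies (5.2), because the cylinder between the two polygons in (6.1) has area at most $2\pi c$. So it is $r_0$-admissible.

Repeated use of Proposition 5.1 gives $r_m$-admissible polygons $\gamma_m$ with $N_m$ edges, such that
$$N_m\sqrt{r_m}\le7B^m,\qquad\sup_{\mathbb T}|\gamma_l-\gamma_m|\le2B\sqrt{r_m}\quad(l\ge m).$$
If $r_0$ is small enough, these inequalities ensure at every step that $N_m\le1/r_m$ and $\gamma_m\subset\{|z|\ge1/2\}$. The polygons converge uniformly to a closed curve $\gamma\subset\{|z|\ge1/2\}$. It is as close to the circle as we wish when $r_0$ is small.

*The curve is a Jordan curve.* The polygons have diameter at least $1$ and their edges shrink, so $N_m\to\infty$. If $s\ne t$ and $m$ is large, (5.4) gives
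$$|\gamma(s)-\gamma(t)|\ge r_m^{300}-4B\sqrt{r_{m+1}}>0.$$

*Proof of (1.1).* The numbers $x_m=r_m^{-1/20}$ satisfy $x_{m+1}=\exp(x_m^2/20)\ge e^{x_m}$. Let $h=|s-t|$ and $m=\log^*(1/h)\ge1$. Then $x_m\ge1/h$, so $\sqrt{r_m}\le h$. Since $\gamma_m$ has Lipschitz constant at most $7B^m$,
$$|\gamma(s)-\gamma(t)|\le7B^mh+4Bh\le(11B)^mh.$$
The same bound holds for every $\gamma_l$.

*Proof of (a).* Let $P$ be a polynomial without zeros on $\gamma$, and let $u=\log|P|$. This function is pluriharmonic near $\gamma$. For large $m$, therefore, $\mu_u(U_{2r_m}(\gamma_m))=0$ and $u_{r_m}=u$ near $\gamma_m$. By (5.1),
$$W(P,\gamma)=W(P,\gamma_m)=\int_{\gamma_m}d^cu_{r_m}\ge0.$$

*Proof of (b).* The polygons have bounded Hölder norms of exponent $3/4$. Passing to the limit in (5.2) gives
$$\int_\gamma\alpha=\Lambda(\alpha)\quad\text{for all holomorphic 1-forms }\alpha\text{ on }\Omega.\tag{6.2}$$
If $\alpha$ is holomorphic on $\mathbb C^2$, both integrals in (6.1) vanish.

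*Proof of (c).* Suppose that $V$ is attached to $\gamma$, and let $q\ne0$ be the integer of Proposition 2.3. Over the disc $|z|<1/2$, the variety $V$ is a finite branched covering, possibly empty. Let $w_1(z),\dots,w_p(z)$ be the second coordinates of its points over $z$, listed with multiplicity. The sums $S_j=\sum_lw_l^j$ are holomorphic in this disc.

Let $\eta(z)$ be smooth, equal to $0$ near $0$ and to $1$ for $|z|\ge1/4$. For $j\ge1$ put $\alpha=\eta(z)w^j\,dz/z$. Cauchy's formula, Proposition 2.3 and (6.2) give
$$2\pi i\,S_j(0)=\int_{|z|<1/2}\bar\partial\eta\wedge S_j(z)\frac{dz}z=\int_Vd\alpha=q\int_\gamma\frac{w^j\,dz}z=2\pi i\,q\theta c^j.$$
So $\sum_lP(w_l(0))=q\theta P(c)$ for every polynomial $P$ in one variable with $P(0)=0$. Choose such a $P$ with $P(c)=1$ that vanishes at every $w_l(0)$ other than $c$. Then $q\theta$ is an integer, a contradiction. Theorem 1.1 is proved. ∎

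## 7. The proof of Theorem 1.2

We first treat Lipschitz curves, which need not be simple. The use of the Arens–Royden theorem and of the polynomials $P_p$ below follows [AW, Lemmas 1.5 and 1.6].

**Proposition 7.1.** *Let $\gamma$ be a Lipschitz closed curve in $\mathbb C^n$ satisfying the argument principle. There is a positive holomorphic 1-chain $T$ in $\mathbb C^n\setminus\gamma$, possibly zero and supported in the polynomial hull of $\gamma$, with the following property. For each polynomial $P$ and almost every $c\notin P(\gamma)$, the number of zeros of $P-c$ on $T$, counted with the multiplicities of $T$, is $W(P-c,\gamma)$.*

**Proof.** Let $X$ be the polynomial hull of $\gamma$. Since $\gamma$ is connected and has finite length, Alexander's theorem [A] says that $V=X\setminus\gamma$ is empty or is an analytic subset of $\mathbb C^n\setminus\gamma$ of pure dimension one.

Let $f:X\to\mathbb C\setminus\{0\}$ be continuous. By the Arens–Royden theorem, $f$ and $1/f$ are each homotopic, as maps into $\mathbb C\setminus\{0\}$, to a polynomial. The argument principle then gives
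$$W(f,\gamma)=0.\tag{7.1}$$

Let $p$ be a regular point of $V$. We claim that there is a polynomial $P_p$ whose only zero on $X$ is a simple zero at $p$. Since $\gamma$ has zero area, almost every linear function $l_1$ satisfies $l_1(p)\notin l_1(\gamma)$ and is nonzero on $T_pV$. The fibre of $l_1|_X$ through $p$ is then compact and analytic, hence finite. Choose a linear function $l_2$ that separates its points, and put $L=(l_1,l_2)$.

The polynomial hull $Y$ of $L(\gamma)$ contains $L(X)$. By Alexander's theorem again, the line $z=l_1(p)$ meets $Y$ in a finite set. So a small piece of this line about $L(p)$ is a divisor in a neighbourhood of $Y$, meeting $Y$ only at $L(p)$. A polynomially convex set in $\mathbb C^2$ has arbitrarily small Stein neighbourhoods with $H^2(\cdot,\mathbb Z)=0$ [AN]. Hence this divisor is defined by a holomorphic function $F$ near $Y$. Approximate $F\circ L$ near $X$ by a polynomial vanishing at $p$. This proves the claim.

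Put $e(p)=W(P_p,\gamma)\ge0$. By (7.1), this integer does not depend on the choice of $P_p$. For $p'$ near $p$ we may take $P_{p'}=P_p-P_p(p')$, so $e$ is locally constant. It is therefore constant on each irreducible component of $V$, away from the singular points of $V$. Let $T$ be the chain with these multiplicities.

For all but countably many $c\notin P(\gamma)$, the zeros of $P-c$ on $X$ are simple zeros at finitely many regular points $p_1,\dots,p_m$. Apply (7.1) to $(P-c)/\prod_j P_{p_j}$. ∎

**Proof of Theorem 1.2.** Let $\mathcal A$ be the set of closed curves in $\mathbb C^n$ that satisfy the argument principle. It is closed under uniform convergence. Let $\mathcal L_j$ be the compact set of closed curves whose supremum norm and Lipschitz constant are at most $j$. By compactness there is an $\varepsilon_j>0$ such that every curve of $\mathcal A$ within $\varepsilon_j$ of $\mathcal L_j$ is within $1/j$ of $\mathcal A\cap\mathcal L_j$.

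Choose numbers $t_j$, reciprocals of positive integers, with $t_{j+1}\le t_j/2$ and $2jt_j\le\varepsilon_j$. Put $\lambda(t_j)=\sqrt j\,t_j$, interpolate linearly, and put $\lambda(0)=0$ and $\lambda(t)=t$ for $t\ge t_1$. This function has the required growth.

Let $\gamma$ be a Jordan curve with $|\gamma(s)-\gamma(t)|\le M\lambda(|s-t|)$. For a polynomial $P$ without zeros on $\gamma$, put $\alpha_P=d^c(\phi\circ P)$. Here $\phi$ is a smooth subharmonic function on $\mathbb C$ that equals $\log|c|$ for $|c|\ge\frac12\min_\gamma|P|$. Then $d\alpha_P\ge0$, the form $d\alpha_P$ vanishes near $\gamma$, and $\int_\gamma\alpha_P=W(P,\gamma)$. In particular, if $\gamma$ bounds a variety, then $\gamma\in\mathcal A$.

Conversely, let $\gamma\in\mathcal A$. For large $j$, the inscribed polygon with parameter step $t_j$ belongs to $\mathcal L_j$ and is within $2M\sqrt j\,t_j\le\varepsilon_j$ of $\gamma$. So $\gamma$ is a uniform limit of Lipschitz curves $\gamma_j\in\mathcal A$. Let $T_j$ be their chains from Proposition 7.1. The supports of these chains are uniformly bounded.

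Let $x\notin\gamma$. Since $\gamma$ has zero area, there are linear coordinates $l_1,\dots,l_n$ with $l_m(x)\notin l_m(\gamma)$ for each $m$. For large $j$, almost every point of a fixed small disc about $l_m(x)$ has $W(l_m-l_m(x),\gamma)$ preimages on $T_j$. So the areas of the $T_j$ near $x$ are bounded. By Bishop's compactness theorem [C], a subsequence converges, as currents on $\mathbb C^n\setminus\gamma$, to a positive holomorphic chain $T=\sum e_m[V_m]$, possibly zero, with bounded support.

The coordinate projections of $\gamma$ have zero area. By the Hartogs–Rosenthal and Stone–Weierstrass theorems, quotients of polynomials, with denominators having no zeros on $\gamma$, are dense in $C(\gamma)$. One such quotient has winding number $1$. Its numerator $P$ then satisfies $W(P,\gamma)>0$.

For large $j$, Proposition 7.1 gives $\int_{T_j}d\alpha_P=W(P,\gamma)$. The same therefore holds for $T$. Let $q_m\ne0$ be the integer that Proposition 2.3 assigns to $V_m$. Then
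$$0\le\int_{V_m}d\alpha_P=q_mW(P,\gamma).$$
So every $q_m$ is positive, and $\sum e_mq_m=1$. Hence $T$ consists of a single variety, with $q=1$, and $\gamma$ bounds it. ∎

## 8. Remarks

Property (a) in Theorem 1.1 is not vacuous. As the last proof shows, some polynomial has positive winding number along $\gamma$.

For smooth curves the argument principle implies the moment condition [AW, Theorem 3]. This implication also fails in the class (1.1). In Section 6 replace (6.1) by $\Lambda(\alpha)=\int_{\gamma_0}\alpha+r_0^{100}f_\alpha(1,0)$. The resulting Jordan curve satisfies (1.1) and the argument principle, while $\int_\gamma z\,dw=r_0^{100}\ne0$.

The function $\lambda$ in Theorem 1.2 comes from compactness, and our proof gives no explicit lower bound for $\lambda(t)/t$. We do not know whether $\lambda(t)/t$ can be taken to be an elementary function of $\log^*(1/t)$.
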